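\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A Short Proof of Tight Bounds for Incremental\\
Frequency Allocation in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In incremental frequency allocation, requests appear one by one at the
vertices of a graph. Each must immediately receive a frequency that is not in
use at its vertex or at any neighbor, and the cost is the number of distinct
frequencies. Chrobak, Je\.z and Sgall showed that the best asymptotic
competitive ratio on bipartite graphs lies between $10/7\approx 1.4286$ and
$(18-\sqrt5)/11\approx 1.4331$.

We give a shorter proof of this theorem, which also shows that the ratio is
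exactly $10/7$. The upper bound is attained by a first-fit rule whose
analysis is one count with small integer coefficients. The lower bound
follows from three inclusion--exclusion estimates on an explicit layered
graph. Neither part needs the reduction to set systems on which the original
proof rests.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\paragraph{Static frequency allocation.}
Let $G$ be a graph whose vertices are the cells of a wireless network and
whose edges join cells that interfere. Each vertex $v$ has a \emph{load}
$\ell_v$, its number of requests. An allocation gives every vertex $v$ a set
of $\ell_v$ frequencies, with disjoint sets at adjacent vertices. We write
$\opt$ for the least number of distinct frequencies in an allocation.
Computing $\opt$ is \textsf{NP}-hard, even for networks of hexagonal
cells~\cite{MR}.

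\paragraph{Incremental frequency allocation.}
An incremental algorithm knows $G$ in advance but sees the requests one at a
time, and it must fix the frequency of each request before seeing the next.
It is \emph{$R$-competitive} if there is a constant $\lambda\ge0$ such that
it uses at most $R\cdot\opt+\lambda$ frequencies on every request sequence.
As $\lambda$ may be positive, this is the \emph{asymptotic} competitive
ratio, the only one that we consider.

On paths the best ratio is $4/3$, by a lower bound of Chan
et~al.~\cite{CCYZZ} and an algorithm of Chrobak and Sgall~\cite{CS}. The
$(\xi+1)/2$-competitive algorithm of Chan et~al.~\cite{CCYZ} for
$\xi$-colorable graphs has ratio $3/2$ on bipartite graphs. Chrobak, Je\.z
and Sgall~\cite{CJS} narrowed the range for bipartite graphs to
$[\,10/7,\ (18-\sqrt5)/11\,]$ and left the exact value open. We know of no
later improvement or simplification. Their proof translates algorithms into
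families of sets, called F-systems. It then builds an F-system with
parameters derived from the golden ratio, and bounds all F-systems from below
through a chain of four lemmas.

\paragraph{Our contribution.}
We prove that \emph{the optimal competitive ratio on bipartite graphs equals
$10/7$} (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Since
$10/7<(18-\sqrt5)/11$, this contains both bounds of~\cite{CJS}. Each bound is
proved directly, from one counting lemma.

Our algorithm keeps the five pools of frequencies introduced in~\cite{CJS}:
two private, two that favor one side of the graph, and one symmetric. We
change their sizes and the rates at which they become available. The golden
ratio gives way to the numbers $2$ and $3/2$, which both simplifies the
arithmetic and closes the gap. We also choose frequencies by first fit, so
the allocation is valid by definition and the algorithm never computes
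$\opt$. First fit over periodically interleaved private and shared
frequencies goes back to the algorithm \textsc{Hybrid} of~\cite{CCYZ}.

Our lower bound is a streamlined form of the argument in~\cite{CJS}. The
proportions of the loads and the doubling recurrence with increment $10-7R$
are theirs. We run the recurrence on a simpler set, defined by four vertices
of one layer of a small graph. This removes the universal graph and the
cumulative sets of shared frequencies, and one lemma replaces four.

\paragraph{Other related work.}
The problem is also known as online multi-coloring. Christ, Favrholdt and
Larsen study it with frequency reassignment on paths~\cite{CFL13}, and with
advice on paths, bipartite graphs and hexagonal graphs~\cite{CFL14}. For the
dynamic version, in which requests may also leave, see~\cite{CCYZZ,CS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

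\section{Preliminaries}

Frequencies are positive integers. The graph $G=(A,B,E)$ is given with its
two sides, and for $c\in\{A,B\}$ we write $c'$ for the opposite side. We use
the standard formula (see~\cite{CCYZZ,CS})
\begin{equation}\label{eq:opt}
  \opt=\max\Bigl\{\,\max_v \ell_v,\ \max_{uv\in E}(\ell_u+\ell_v)\Bigr\}.
\end{equation}
Indeed, the right-hand side, call it $\omega$, is clearly a lower bound. It
is attained by giving each $v\in A$ the lowest $\ell_v$ elements of
$\{1,\dots,\omega\}$ and each $v\in B$ the highest $\ell_v$ elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An Upper Bound}

\paragraph{Intuitions.}
If a vertex has load $k$ and the optimum is $t$, then its neighbors have
loads at most $t-k$. Suppose that a vertex gains access to shared frequencies
only gradually, as its load grows. Then we know which frequencies its
neighbors could have taken, however many neighbors there are. It remains to
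check that $k$ small frequencies are accessible to the vertex and
inaccessible to its neighbors.

To obtain the ratio $10/7$ we arrange the frequencies in rows of ten and
measure loads in units of seven. A vertex with $\kappa$ units of load, whose
neighbors have at most $\mu$ units, should then find $7\kappa$ such
frequencies in the first $\kappa+\mu$ rows.

\paragraph{Construction of a $10/7$-competitive algorithm.}
Cut the positive integers into consecutive \emph{rows} of ten, and distribute
every row among five \emph{pools} according to the pattern
\[
  P^A\ \ P^A\ \ P^A\ \ S^A\ \ Q\ \ Q\ \ S^B\ \ P^B\ \ P^B\ \ P^B .
\]
Thus the first $n$ rows contain $3n$ elements of each $P^c$, $n$ elements of
each $S^c$, and $2n$ elements of $Q$. A subscript $j$ on a pool denotes the
set of its $j$ smallest elements. For $c\in\{A,B\}$ and an integer
$\kappa\ge0$, the frequencies \emph{open} to side $c$ at level $\kappa$ are
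\[
  O^c_\kappa \;=\; P^c\,\cup\,S^c_{2\kappa}\,\cup\,Q_{3\kappa}\,\cup\,
  S^{c'}_{\kappa}.
\]
These sets grow with $\kappa$. The algorithm is the following rule.
\begin{quote}
When a request raises the load of a vertex $v\in c$ to $k$, give it the
smallest frequency of $O^c_{\ceil{k/7}}$ that is not in use at $v$ or at a
neighbor of $v$.
\end{quote}
Such a frequency exists because $P^c$ is infinite, and the resulting
allocation is valid by definition.

\begin{lemma}\label{lem:count}
For all integers $\kappa,\mu\ge0$, the first $\kappa+\mu$ rows contain at
least $7\kappa$ elements of $O^c_\kappa\setminus O^{c'}_\mu$.
\end{lemma}

\begin{proof}
Let $n=\kappa+\mu$, and note that
$O^{c'}_\mu=P^{c'}\cup S^c_{\mu}\cup Q_{3\mu}\cup S^{c'}_{2\mu}$. In each
pool, take the number of elements of $O^c_\kappa$ in the first $n$ rows and
subtract the number of elements of $O^{c'}_\mu$. This difference is a lower
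bound on the contribution of the pool, and so is $0$. The table lists the
differences and the bounds that we use in each of three cases.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc}
\text{pool} & \text{difference}
  & \ \kappa\le\mu\ & \ \mu\le\kappa\le2\mu\ & \ 2\mu\le\kappa\ \\ \hline
P^c    & 3n                    & 3\kappa+3\mu & 3\kappa+3\mu & 3\kappa+3\mu\\
S^c    & \min(2\kappa,n)-\mu   & 2\kappa-\mu  & \kappa       & \kappa\\
Q      & \min(3\kappa,2n)-3\mu & 0            & 3\kappa-3\mu & 2\kappa-\mu\\
S^{c'} & \kappa-2\mu           & 0            & 0            & \kappa-2\mu\\ \hline
\text{total} &                 & 5\kappa+2\mu & 7\kappa      & 7\kappa
\end{array}
\]
In the first case $5\kappa+2\mu\ge7\kappa$, so the total is always at least
$7\kappa$.
\end{proof}

\begin{theorem}\label{thm:upper}
On every bipartite graph, the algorithm uses at most
$\frac{10}{7}\,\opt+18$ frequencies. In particular, it is $10/7$-competitive.
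\end{theorem}

\begin{proof}
Consider a request that raises the load of $v\in c$ to $k$, and let $t$ be
the optimum just after it arrives. Put $\kappa=\ceil{k/7}$ and
$\mu=\ceil{(t-k)/7}$. Every neighbor of $v$ has load at most $t-k$, so all
its frequencies lie in $O^{c'}_\mu$. By Lemma~\ref{lem:count}, the first
$\kappa+\mu$ rows contain at least $7\kappa\ge k$ frequencies of $O^c_\kappa$
that no neighbor uses. At most $k-1$ of them are in use at $v$. Hence the
request receives a frequency no larger than
\[
  10(\kappa+\mu)\;\le\;10\cdot\frac{(k+6)+(t-k+6)}{7}\;<\;\frac{10}{7}\,t+18 .
\]
Since the optimum never decreases, the theorem follows.
\end{proof}

The proof bounds the largest frequency, and not only the number of
frequencies. It also applies if the request simply takes the smallest element
of $O^c_\kappa\setminus O^{c'}_\mu$ not in use at $v$. This variant needs the
current optimum but does not inspect the neighbors' frequencies, so it is
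topology-independent in the sense of~\cite{CJS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Lower Bound}

An algorithm with a small ratio must use many frequencies on both sides of
the graph. These frequencies are lost to any vertex adjacent to their users
on the opposite side, which forces still more sharing. We double the loads
from phase to phase and show that, for a ratio below $10/7$, the number of
shared frequencies grows too fast to be sustained.

For $n\ge1$, the graph $G_n$ has layers $i=0,\dots,n-1$. Layer $i$ has three
vertices $x^c_i,y^c_i,z^c_i$ on each side $c$. For both values of $c$,
\begin{itemize}
\item $y^c_i$ is adjacent to $y^{c'}_i$ and to $z^{c'}_i$;
\item if $i\ge1$, each of $y^c_i,z^c_i$ is adjacent to each of
  $x^{c'}_{i-1},z^{c'}_{i-1}$.
\end{itemize}
There are no other edges.

Fix an integer $T\ge1$ and let $t_i=2^iT$. The requests come in phases
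$i=0,\dots,n-1$. With $t=t_i$, phase $i$ has two steps.
\begin{description}
\item[Step 1.] Each of $x^A_i,x^B_i$ gets $2t$ requests, and each of
  $y^A_i,y^B_i$ gets $t$ requests.
\item[Step 2.] Each of $z^A_i,z^B_i$ gets $2t$ requests.
\end{description}
All loads in earlier layers are at most $t$. After Step~1, only
$x^A_i,x^B_i$ have load above $t$, and their neighbors have load $0$. After
Step~2, only $x^A_i,x^B_i,z^A_i,z^B_i$ have load above $t$, and no two of
them are adjacent. By~\eqref{eq:opt}, the optimum is therefore at most $2t$
after Step~1 and at most $3t$ after Step~2.

Run any algorithm on this sequence. Let $U_i$ and $W_i$ be the sets of all
frequencies it has used by the end of Step~1 and Step~2 of phase $i$,
respectively. Let $D_0=\emptyset$, and let $D_{i+1}$ consist of the
frequencies used at both $x^A_i$ and $x^B_i$, or at both $z^A_i$ and $z^B_i$.

\begin{lemma}\label{lem:rec}
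For $0\le i<n$ we have $|D_{i+1}|\ge 2|D_i|+10t_i-2|U_i|-|W_i|$.
\end{lemma}

\begin{proof}
Write $t=t_i$, and let $X^c,Y^c,Z^c$ be the frequency sets of
$x^c_i,y^c_i,z^c_i$. Put $X=X^A\cap X^B$ and $Z=Z^A\cap Z^B$, so that
$D_{i+1}=X\cup Z$. The edges to the previous layer make $D_i$ disjoint from
$Y^A,Y^B,Z^A$ and $Z^B$. The edges inside layer $i$ make $Y^A$, $Y^B$ and $Z$
pairwise disjoint. Hence
\begin{align*}
|X| &\ge 4t-|U_i|,
  &&\text{as $X^A\cup X^B\subseteq U_i$;}\\
|Z| &\ge 4t-|W_i|+|D_i|,
  &&\text{as $Z^A\cup Z^B$ and $D_i$ are disjoint subsets of $W_i$;}\\
|X\cap Z| &\le |U_i|-2t-|D_i|,
  &&\text{as $X\cap Z$, $Y^A$, $Y^B$, $D_i$ are disjoint subsets of $U_i$.}
\end{align*}
Substituting into $|D_{i+1}|=|X|+|Z|-|X\cap Z|$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:lower}
Every $R$-competitive algorithm for $G_n$ has
$R\ge\frac{10}{7}-\frac{4}{7n}$. Consequently, no incremental algorithm is
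$R$-competitive on all bipartite graphs for any $R<10/7$.
\end{theorem}

\begin{proof}
Competitiveness gives $|U_i|\le2Rt_i+\lambda$ and $|W_i|\le3Rt_i+\lambda$.
Inserting these bounds into Lemma~\ref{lem:rec} and dividing by
$t_{i+1}=2t_i$, we get
\[
  \frac{|D_{i+1}|}{t_{i+1}}\;\ge\;
  \frac{|D_i|}{t_i}+\frac{10-7R}{2}-\frac{3\lambda}{2^{i+1}T}.
\]
Sum this over $i=0,\dots,n-1$. The set $D_n$ is a union of two sets of size
at most $2t_{n-1}=t_n$, so
\[
  2\;\ge\;\frac{|D_n|}{t_n}\;\ge\;\frac{n(10-7R)}{2}-\frac{3\lambda}{T}.
\]
Letting $T\to\infty$ yields $10-7R\le4/n$, which is the first claim. The
second follows by letting $n\to\infty$.
\end{proof}

The graph $G_n$ does not depend on $T$. So, as in~\cite{CJS}, each ratio
below $10/7$ is ruled out on one finite graph, even when $\lambda$ may depend
on the graph. Moreover, the request sequence is fixed in advance and
Lemma~\ref{lem:rec} is linear in the cardinalities. Taking expectations
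therefore proves the same bound for randomized algorithms against an
oblivious adversary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}

The optimal asymptotic ratio for bipartite graphs is $10/7$, with or without
randomization. The two proofs explain each other's constants. When the
vertices $x,y,z$ of the lower bound have received their requests, the ratio
of the optimum to their load is $1$, $2$ and $3/2$, respectively. These are
the numbers of rows per level at which the algorithm opens the pools
$S^{c'}$, $S^c$ and $Q$.

We have not tried to minimize the additive constant, which is $18$ here and
$8$ for the larger ratio in~\cite{CJS}. The first-fit rule with
load-dependent access makes sense for any graph with a given proper coloring,
and it would be interesting to know what it achieves with three or more
colors.

\end{document}
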